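\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Z}{\mathbb Z}

\title{Two-element test sets for automorphic orbits in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E05, 20E36; Secondary 20E08}

\begin{document}

\begin{abstract}
A subset of an automorphic orbit in a free group is called a test set if every endomorphism that maps this subset into the orbit is an automorphism. We prove that every nontrivial orbit in a free group of finite rank $n\ge 2$ has a test set of two elements. This number is best possible unless the orbit consists of test elements. Moreover, there are two primitive elements such that every homomorphism to a free group that keeps both of them primitive is an isomorphism onto a free factor.
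\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $x_1,\dots,x_n$, where $n\ge2$, and let $\Orb(w)$ be the orbit of $w\in F_n$ under $\Aut F_n$. We call $S\subseteq\Orb(w)$ a \emph{test set} for $\Orb(w)$ if every endomorphism $\phi$ of $F_n$ with $\phi(S)\subseteq\Orb(w)$ is an automorphism.

In this language, a question of Shpilrain \cite{Sh1} is whether the set of all primitive elements is a test set. Ivanov \cite{Iv2} and Shpilrain \cite{Sh2} showed that it is for $n=2$, and Lee \cite{Lee1} showed that it is for $n\ge3$. Lee's theorem has since been extended in two directions. Lee \cite{Lee2} proved that the whole of $\Orb(w)$ is a test set for every $w\ne1$. Ascari \cite{As} proved that a finitely generated subgroup $H$ of a free group $F$ is a free factor if every primitive element of $H$ is primitive in $F$.

All of these theorems place a hypothesis on an entire orbit, and the primitive elements used in the proofs in \cite{As,Lee1} depend on the map being tested. To our knowledge, it was not known whether the primitive elements have a finite test set. We show that two elements, chosen in advance, are enough, and that the same holds for every nontrivial orbit.

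\begin{theorem}\label{T1}
For every $n\ge2$ there are primitive elements $u,v\in F_n$ with the following property. If $\phi$ is a homomorphism from $F_n$ to any free group $F$, and $\phi(u)$ and $\phi(v)$ are primitive in $F$, then $\phi$ is an isomorphism onto a free factor of $F$. In particular, if $F=F_n$, then $\phi$ is an automorphism.
\end{theorem}

No single primitive element $u$ has this property, as a retraction onto $\langle u\rangle$ shows. Recall that $w$ is a \emph{test element} if every endomorphism fixing $w$ is an automorphism. By Turner's theorem \cite{Tu}, this happens exactly when $w$ lies in no proper retract of $F_n$.

\begin{theorem}\label{T2}
Let $n\ge2$ and $1\ne w\in F_n$. There is $\alpha\in\Aut F_n$ such that $\{w,\alpha(w)\}$ is a test set for $\Orb(w)$. The least size of a test set for $\Orb(w)$ is $1$ if $w$ is a test element, and $2$ otherwise.
\end{theorem}

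Both theorems come from a quantitative statement. Call an element $z$ of a free group $F$ \emph{$M$-full} if, for every basis of $F$ and every letter $a$ of that basis, the cyclically reduced form of $z$ contains at least $M$ occurrences of $a^{\pm1}$.

\begin{theorem}\label{T3}
Let $n\ge2$, $M\ge1$, and let $w_1,w_2\in F_n$ be nontrivial. If $n=2$, assume that neither is conjugate to a power of $[x_1,x_2]$. Then there are $u\in\Orb(w_1)$ and $v\in\Orb(w_2)$ with the following property. Let $\phi$ be a homomorphism from $F_n$ to a free group $F$ of finite rank, whose image is non-abelian and lies in no proper free factor of $F$. Then $\phi$ is an isomorphism, or one of $\phi(u)$, $\phi(v)$ is $M$-full.
\end{theorem}

The exception for $n=2$ is necessary, since $\Orb([x_1,x_2]^k)$ consists of at most two conjugacy classes. The elements $u$ and $v$ are explicit, though very long.

The proof is divided into Steps A--G. Step A controls cancellation in products of powers. Step B constructs a word whose value on any non-commuting tuple retains the Whitehead graphs of all the entries. It is built from commutators of powers, in the spirit of the C-test words of Ivanov \cite{Iv1} and Lee \cite{Lee3}. Step C is a counting version of Whitehead's cut vertex lemma \cite{Wh}, closely related to the orbit-blocking words of Koch-Hyde, O'Connor, Olive and Shpilrain \cite{KOOS}. In Step D we minimize a word relative to a free factor, an idea that is also used in \cite{As,Iv2,Lee1}.

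In Step E we build a two-sided sequence of primitive elements, with $u$ and $v$ at its two ends. Step F shows that at each of $n$ consecutive places in the middle of the sequence, either $F$ splits off a generator, or an obstruction appears and is carried to one of the two ends. Step G deduces Theorems \ref{T1} and \ref{T2}. We do not use the earlier theorems on orbit preservation.

Let $F$ be a free group with a finite basis $\fA$. We write $|g|$ for the reduced length of $g\in F$ and $\|g\|$ for its cyclically reduced length. If $g\ne1$, then $\sqrt g$ is the unique element that is not a proper power and has $g$ as a positive power.

The \emph{Whitehead graph} $\Phi(g)$ has vertex set $\fA^{\pm1}$, and one edge joining $a$ to $b^{-1}$ for each occurrence of $ab$ in the reduced cyclic word of $g$. It is unchanged by conjugating or inverting $g$. We write $\Phi(g)\subseteq\Phi(h)$ if vertices adjacent in $\Phi(g)$ are adjacent in $\Phi(h)$. Thus $\Phi(g)\subseteq\Phi(g^k)\subseteq\Phi(g)$ for $k\neq0$. A graph is \emph{$2$-connected} if it is connected and remains so when any one vertex is deleted; a single edge counts as $2$-connected.

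For $S\subset\fA^{\pm1}$ with $a\in S$ and $a^{-1}\notin S$, the Whitehead automorphism $\omega(S,a)$ fixes $a$ and sends each letter $x\neq a^{\pm1}$ to $a^{-\varepsilon(x^{-1})}xa^{\varepsilon(x)}$, where $\varepsilon$ is the indicator function of $S$. We shall use the following classical results.

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(L1)] \textup{\cite[Proposition I.4.16]{LS}} We have $\|\omega(S,a)(g)\|=\|g\|+\cut(S)-\deg(a)$, where $\cut(S)$ is the number of edges of $\Phi(g)$ with exactly one end in $S$, and $\deg(a)$ is the degree of $a$ in $\Phi(g)$.
\item[(L2)] \textup{\cite{LSz}} If $a^kb^l=c^m$ in a free group, with $k,l,m\ge2$, then $a$ and $b$ commute.
\item[(L3)] \textup{\cite[I.6.5]{Se}} If a group generated by $g_1,\dots,g_r$ acts on a tree without inversions, and each $g_i$ and each $g_ig_j$ fixes a vertex, then the whole group fixes a vertex.
\item[(L4)] \textup{(Kurosh; see \cite[I.5.5]{Se})} If $H$ is a subgroup of $A*C$, then $(H\cap A)*(H\cap C)$ is a free factor of $H$.
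\item[(L5)] \textup{(Nielsen; see \cite[Theorem 3.9]{MKS})} An endomorphism of $F_2$ is an automorphism if and only if it sends $[x_1,x_2]$ to a conjugate of $[x_1,x_2]^{\pm1}$.
\end{enumerate}
\end{lemma}

\section{Proof of the Theorems}

In Steps A--F, the letter $F$ denotes a free group of finite rank.

\subsection*{Step A}
Fix a basis of $F$, and let $T$ be the Cayley tree. An element $g\ne1$ translates its axis $L_g\subset T$ by $\|g\|$. The centralizer of $g$ and the stabilizer of $L_g$ both equal $\langle\sqrt g\rangle$. We recall two standard facts about nontrivial $g,h\in F$. If $L_g\cap L_h$ contains a segment of length $\|g\|+\|h\|$, then $g$ and $h$ commute. If $L_g$ and $L_h$ are disjoint, then $\|gh\|=\|g\|+\|h\|+2\dist(L_g,L_h)$; hence in all cases
\begin{equation}\label{dist}
\dist(L_g,L_h)\le\tfrac12\|gh\|.
\end{equation}

For $y\neq1$, write $z\succeq y$ if some cyclically reduced conjugate of $z$ contains a cyclically reduced conjugate of $y^{\pm1}$ as a subword. Then
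\begin{equation}\label{square}
z\succeq y^2\quad\text{implies}\quad \|z\|\ge2\|y\|,\quad \Phi(y)\subseteq\Phi(z),\quad \|\sqrt z\|\ge\|\sqrt y\|.
\end{equation}
Only the last inequality needs comment. If it failed, then $L_z$ would overlap a translate of $L_y$ in a segment of length $2\|y\|\ge\|\sqrt z\|+\|\sqrt y\|$. So $\sqrt z$ would commute with a conjugate of $\sqrt y$, and the two roots would have equal length after all. Note also that $z\succeq y^m$ whenever $z$ commutes with $y$ and $\|z\|\ge m\|y\|$.

The \emph{projection} of one line of $T$ onto another is their intersection if this is nonempty. Otherwise it is the point of the second line nearest to the first. Fix $y\ne1$ and put $L=L_y$. For $h$ not commuting with $y$, let $P(h)$ and $J(h)$ be the projections onto $L$ of $hL$ and $L_h$, respectively. Clearly $J(h^k)=J(h)$ for $k\ne0$.

\begin{claim}\label{chain}\leavevmode
\begin{enumerate}
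\item[(a)] The segment $P(h)$ has length less than $\|y\|$, the segment $J(h)$ has length less than $\|y\|+\|h\|$, and $P(h)$ meets $J(h)$.
\item[(b)] Let $z=h_1y^{m_1}\cdots h_py^{m_p}$, where no $h_i$ commutes with $y$, and read indices modulo $p$. Suppose that $P(h_i^{-1})$ and $y^{m_i}P(h_{i+1})$ are disjoint for every $i$, and are at distance at least $m\|y\|$ for some $i$, where $m\ge1$. Then $z\succeq y^m$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{chain}]
(a) If $L\cap hL$ contained a segment of length $\|y\|$, then $y$ and one of $hy^{\pm1}h^{-1}$ would agree at a point. They would then be equal, giving $hL=L$, which is impossible. The bound for $J(h)$ is the first standard fact above.

If $L_h\cap L=\emptyset$, then $L$ and $hL$ project to different points of $L_h$, so $P(h)=J(h)$. Otherwise $J(h)=L_h\cap L$ and $hJ(h)=L_h\cap hL$. If these two segments meet, a common point lies in $P(h)$. If not, the segment of $L_h$ between them is the shortest path from $hL$ to $L$, and it ends in $J(h)$.

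(b) Put $L_i=h_1y^{m_1}\cdots h_{i-1}y^{m_{i-1}}h_iL$ for $1\le i\le p$, and extend to all $i\in\Z$ by $L_{i+p}=zL_i$. The triple $(L_{i-1},L_i,L_{i+1})$ is a translate of $(h_i^{-1}L,\,L,\,y^{m_i}h_{i+1}L)$. So the projections of $L_{i-1}$ and $L_{i+1}$ onto $L_i$ are disjoint. Let $\gamma_i\subset L_i$ be the shortest path from the first to the second, and let $\delta_i$ be the geodesic from the end of $\gamma_i$ to the beginning of $\gamma_{i+1}$.

If $L_i\cap L_{i+1}=\emptyset$, then $\delta_i$ is nondegenerate and has no edge in either line. Otherwise $\delta_i$ lies in both lines, while the last edge of $\gamma_i$ lies only in $L_i$ and the first edge of $\gamma_{i+1}$ lies only in $L_{i+1}$. Hence the path $\cdots\gamma_1\delta_1\gamma_2\delta_2\cdots$ never backtracks. It is therefore the axis of $z$, with fundamental domain $\gamma_1\delta_1\cdots\gamma_p\delta_p$. One of the $\gamma_i$ is a segment of length at least $m\|y\|$ in a translate of $L$, so $z\succeq y^m$.
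\end{proof}

\begin{claim}\label{powers}
Let $g,y,a,b\in F$ with $y\ne1$.
\begin{enumerate}
\item[(a)] Either $g\succeq y^4$ or $gy^{10}\succeq y^4$.
\item[(b)] If $\|g\|\le\|y\|$, then $gy^{10}\succeq y^2$.
\item[(c)] If $a$ and $b$ do not commute and $k,l\ge6$, then $z=a^kb^l$ is not a proper power, $\|z\|>\max(\|a\|,\|b\|)$, and $\Phi(a),\Phi(b)\subseteq\Phi(z)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{powers}]
If $g$ commutes with $y$, then $\|g\|+\|gy^{10}\|\ge10\|y\|$, which gives (a) and (b). Suppose it does not. The segments $P(g)$ and $y^{10}P(g)$ are more than $9\|y\|$ apart, and $P(g^{-1})$ has length less than $\|y\|$. So $P(g^{-1})$ is more than $4\|y\|$ away from one of them, and (a) follows from Claim \ref{chain}(b).

Next, let $h$ be any element not commuting with $y$. Then
\begin{equation}\label{six}
hy^m\succeq y^2\quad\text{if $m\ge6$ and $J(h)$ has length at most $2\|y\|$.}
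\end{equation}
Indeed, by Claim \ref{chain}(a), $P(h)$ and $P(h^{-1})$ lie in a segment of length less than $4\|y\|$. Hence $P(h^{-1})$ and $y^mP(h)$ are more than $2\|y\|$ apart. Taking $h=g$ proves (b).

In (c), $z$ is not a proper power by (L2). By symmetry we may assume $\|a\|\ge\|b\|$. The projections of $L_a$ and $L_b$ onto each other have a common length $\ell<2\|a\|$. By \eqref{six} with $y=a$ and $h=b^l$, we get $z\succeq a^2$. Thus $\|z\|\ge2\|a\|$ and $\Phi(a)\subseteq\Phi(z)$. If $\ell\le\|b\|$, then \eqref{six} with $y=b$ and $h=a^k$ gives $z\succeq b^2$. If $\ell>\|b\|$, then $L_a$ contains more than a full period of $L_b$, so $\Phi(b)\subseteq\Phi(a)$. In both cases $\Phi(b)\subseteq\Phi(z)$.
\end{proof}

\subsection*{Step B}
The word constructed in this step depends only on the number of variables. It does not depend on $F$, on the basis, or on the tuple substituted into it.

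\begin{claim}\label{word}
For every $r\ge2$ there is a word $C(t_1,\dots,t_r)$, lying in the commutator subgroup, with the following properties. Let $g_1,\dots,g_r\in F$ generate a non-abelian subgroup, and put $c=C(g_1,\dots,g_r)$. Then $c\ne1$, and:
\begin{enumerate}
\item[(a)] in every basis of $F$, we have $\|s\|<\|\sqrt c\|$ and $\Phi(s)\subseteq\Phi(c)$ whenever $s=g_i$ or $s=g_ig_j$;
\item[(b)] every free factor of $F$ containing $c$ contains $g_1,\dots,g_r$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{word}]
List as $E_1,\dots,E_q$ all the words $W^6t_kW^{-6}t_k^{-1}$, where $1\le k\le r$ and $W$ is one of the words $t_i$, $t_it_j$. Put
\[
C_0=1,\qquad C_{k+1}=C_k^{\,6}\,E_{k+1}^{\,7\cdot13^k},\qquad C=C_q.
\]
Let $e_k$ and $f_k$ be the values of $E_k$ and $C_k$ at $(g_1,\dots,g_r)$.

Each of the $e_i$ has the form $e=s^6(g_ks^{-1}g_k^{-1})^6$. If $s$ commutes with $g_k$, then $e=1$. Otherwise $s$ and $g_ks^{-1}g_k^{-1}$ have different axes, so they do not commute. By Claim \ref{powers}(c), $e$ is then not a proper power, $\|e\|>\|s\|$, and $\Phi(s)\subseteq\Phi(e)$. Since the $g_k$ generate a non-abelian group, every nontrivial $s$ fails to commute with some $g_k$.

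We show by induction on $k$ that either $f_k=e_1=\dots=e_k=1$, or else $f_k\neq1$ and
\[
f_k=(\sqrt{f_k})^{\,p}\ \text{ with } p\le13^k,\qquad \|e_i\|\le\|\sqrt{f_k}\|\ \text{ and }\ \Phi(e_i)\subseteq\Phi(f_k)\ \text{ for all } i\le k.
\]
If $f_k$ and $e_{k+1}$ do not commute, the inductive step is Claim \ref{powers}(c). If both are trivial, there is nothing to prove. In the remaining case, $f_k=\rho^p$ and $e_{k+1}=\rho^\eta$, where $\rho\neq1$ is not a proper power, $|p|\le13^k$, $|\eta|\le1$, and $(p,\eta)\ne(0,0)$. Then $f_{k+1}=\rho^{6p+7\cdot13^k\eta}$. This exponent is nonzero and has absolute value at most $13^{k+1}$, which completes the induction. The case $k=q$ gives $c\ne1$ and (a).

For (b), let $F=A*A'$ with $c\in A$, and use a basis of $F$ that extends a basis of $A$. By (a), the cyclic words of all the $g_i$ and $g_ig_j$ involve only letters of $A$, so these elements are conjugate into $A$. By (L3), the group $\langle g_1,\dots,g_r\rangle$ fixes a vertex of the Bass--Serre tree of $A*A'$. The only vertex fixed by $c$ is the one with stabilizer $A$.
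\end{proof}

\subsection*{Step C}
We next give a criterion for an element to be $M$-full.

\begin{claim}\label{full}
Let $F$ have rank at least $2$, let $\fA$ be a basis, and let $z\in F$. Suppose that the pairs of vertices joined by at least $M$ edges of $\Phi(z)$ form a $2$-connected graph on $\fA^{\pm1}$. Then $z$ is $M$-full.
\end{claim}

\begin{proof}[Proof of Claim \ref{full}]
Let $T$ be the Cayley tree for $\fA$, and let $T'$ be the Cayley tree for an arbitrary basis. Their spaces of ends are identified equivariantly. Let $e$ be an edge of $T'$, with label $a$. It divides the space of ends into two nonempty clopen sets $D_1$ and $D_2$.

Root $T$ at $1$, and call a vertex \emph{mixed} if the set of ends beyond it meets both $D_1$ and $D_2$. The root is mixed, and by compactness there are only finitely many mixed vertices. Choose a mixed vertex $p$ farthest from the root. Each direction at $p$ pointing away from the root leads only to ends in $D_1$ or only to ends in $D_2$, and both kinds occur. At most one direction at $p$ points towards the root.

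Label each direction at $p$ by the letter read on arriving at $p$ from that direction. By $2$-connectedness, some direction of the first kind and some direction of the second kind are joined by at least $M$ edges of $\Phi(z)$. These edges give $M$ distinct cosets $g\langle z\rangle$ for which $gL_z$ passes through $p$ along these two directions. Each such line has one end in $D_1$ and the other in $D_2$. So, for each of these cosets, the translate by $g$ of the axis of $z$ in $T'$ contains $e$. The cosets with this last property correspond bijectively to the occurrences of $a^{\pm1}$ in the cyclic word of $z$ in the second basis.
\end{proof}

\subsection*{Step D}
The following dichotomy is the main point of the proof.

\begin{claim}\label{split}
Let $F$ have rank at least $2$. Let $c,g\in F$ with $c\ne1$, and suppose that no proper free factor contains both $c$ and $g$. Then at least one of the following holds:
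\begin{enumerate}
\item[(D1)] $g\neq1$, and $F=A'*\langle g\rangle$ for some subgroup $A'$ containing $c$;
\item[(D2)] for some basis of $F$ and some $y\in\{g,\,gc^{10}\}$, we have $y\succeq c^2$ and $\Phi(y)$ is $2$-connected.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{split}]
Let $A$ be a free factor of least rank containing $c$, and let $\fB$ be a basis of $A$ that minimizes $\|c\|$. Every letter of $\fB$ occurs in the cyclic word of $c$.

We first recall why $\Phi(c)$, as a graph on $\fB^{\pm1}$, is $2$-connected. By (L1) and minimality, $\cut(S)\ge\deg(a)>0$ whenever $a\in S$ and $a^{-1}\notin S$. So every component is closed under inversion. Consecutive letters of $c$ then lie in the same component, and there is only one. If deleting a vertex $x$ disconnected the graph, some component $U$ of the remainder would not contain $x^{-1}$. Then $\cut(U\cup\{x\})<\deg(x)$, a contradiction.

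If $g\in A$, then $A=F$, and (D2) follows from Claim \ref{powers}(a) and \eqref{square}. So assume that $g\notin A$ and that (D1) fails.

Choose a basis $\fB\sqcup\fC$ of $F$ and an element $h\in AgA$ so that $|h|$ is as small as possible. The first letter $s$ and the last letter $t$ of $h$ belong to $\fC^{\pm1}$. For $x\in\fC^{\pm1}$, let $\mu(x)$ be the number of occurrences of $x^{\pm1}$ in $h$. If $\mu(x)=0$, then $c$ and $g$ lie in a proper free factor. If $\mu(x)=1$, then replacing $x$ by $g$ gives a basis, and (D1) holds. Hence $\mu(x)\ge2$.

Let $\Omega$ be the graph with an edge from $a$ to $b^{-1}$ for each occurrence of $ab$ in the non-cyclic word $h$. We call $t$ and $s^{-1}$ the two \emph{terminals}, counting them separately even if they coincide. For $U\subseteq\fC^{\pm1}$, let $\kappa(U)$ be the number of edges of $\Omega$ leaving $U$ plus the number of terminals in $U$. Thus $\kappa(\{x\})=\mu(x)$.

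Adjoin a new letter $\tau$ and apply (L1) to the cyclic word $h\tau$. For $x\in U$ with $x^{-1}\notin U$, this gives $|\omega(U,x)(h)|=|h|+\kappa(U)-\mu(x)$. Since $\omega(U,x)$ fixes $\fB$, the choice of $h$ yields
\begin{equation}\label{kappa1}
\kappa(U)\ge\mu(x)\qquad\text{if $x\in U\subseteq\fC^{\pm1}$ and $x^{-1}\notin U$.}
\end{equation}
If instead $U$ is nonempty and closed under inversion, take a maximal subword of $h$ with all its letters in $U$. Each of its two ends contributes $1$ to $\kappa(U)$. Therefore
\begin{equation}\label{kappa2}
\kappa(U)\ge2\qquad\text{for every nonempty } U\subseteq\fC^{\pm1}.
\end{equation}

Write $g=a_1ha_2$ with $a_1,a_2\in A$. By Claim \ref{powers}(a), applied to $a_1a_2$ and $c$, there is $m\in\{0,10\}$ such that $d=a_2c^ma_1$ satisfies $d\succeq c^4$. Put $y=gc^m$. Then $y$ is conjugate to $hd$, and $hd$ is cyclically reduced as written.

For $U\subseteq\fC^{\pm1}$ and $a\in A$, let $\sigma_{U,a}$ be the automorphism that fixes $A$ pointwise and sends each $x\in\fC^{\pm1}$ to $a^{-\varepsilon(x^{-1})}xa^{\varepsilon(x)}$, where $\varepsilon$ is the indicator function of $U$. Call $U$ \emph{detached} if it contains both terminals and no edge of $\Omega$ leaves it. In that case $\sigma_{U,a}(h)=a^{-1}ha$. Replacing $\fC$ and $h$ by their images under $\sigma_{U,a}$ leaves the spelling of $h$ unchanged and replaces $d$ by $a^{-1}da$. We may therefore assume:
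\begin{equation}\label{detached}
\text{if there is a detached set, then $d$ is cyclically reduced.}
\end{equation}

Cutting a cyclic word at one point leaves at least half of any given subword intact. Since $d\succeq c^4$, the reduced word $d$ therefore contains the square of a cyclically reduced conjugate of $c^{\pm1}$. So $y\succeq c^2$, and $\Phi(c)\subseteq\Phi(y)$.

Let $f$ and $l$ be the first and last letters of $d$. The graph $\Phi(y)$ consists of $\Omega$, some edges within $\fB^{\pm1}$, an edge from $t$ to $f^{-1}$, and an edge from $s^{-1}$ to $l$. The set $\fB^{\pm1}$ lies in one component of $\Phi(y)$. Any other component $U$ would have $\kappa(U)=0$, contrary to \eqref{kappa2}. So $\Phi(y)$ is connected.

Suppose that deleting a vertex $x$ disconnects $\Phi(y)$. As $\Phi(c)$ is $2$-connected, $\fB^{\pm1}\setminus\{x\}$ lies in one component of the remainder. Let $U\subseteq\fC^{\pm1}$ be another component. Every edge of $\Phi(y)$ that leaves $U$ ends at $x$.

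\smallskip
\emph{Case} (i): $x\in\fC^{\pm1}$. The terminals are adjacent to vertices of $\fB^{\pm1}$, so neither lies in $U$. Hence $\kappa(U)$ is the number of edges from $U$ to $x$, and
\[
\kappa(U\cup\{x\})=\mu(x)-\kappa(U).
\]
If $x^{-1}\notin U$, then \eqref{kappa1} for $U\cup\{x\}$ gives $\kappa(U)=0$. If $x^{-1}\in U$, then \eqref{kappa1} for $U$ gives $\kappa(U)\ge\mu(x)$, so $\kappa(U\cup\{x\})=0$. Both conclusions contradict \eqref{kappa2}.

\smallskip
\emph{Case} (ii): $x\in\fB^{\pm1}$. An edge of $\Omega$ leaving $U$ comes from a subword $bx^{-1}$ or $xb^{-1}$ of $h$ with $b\in U$. When we apply $\sigma_{U,x}$ to $h$, the letter $x^{\mp1}$ in each such subword is cancelled. Between any other two consecutive letters, the inserted powers of $x$ cancel each other. So if an edge of $\Omega$ left $U$, then $\sigma_{U,x}(h)$ would be shorter than $h$ after removing the powers of $x$ at its two ends. This contradicts the choice of $h$.

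Thus no edge of $\Omega$ leaves $U$. By \eqref{kappa2}, $U$ contains both terminals, so $U$ is detached. The edges from $t$ to $f^{-1}$ and from $s^{-1}$ to $l$ both leave $U$, so $f^{-1}=x=l$. This contradicts \eqref{detached}.

\smallskip
Hence $\Phi(y)$ is $2$-connected, and (D2) holds.
\end{proof}

\subsection*{Step E}
We now construct the elements $u$ and $v$ of Theorem \ref{T3}. If $n\ge3$, let $C$ be the word of Claim \ref{word} in $n-1$ variables. If $n=2$, let $C(t_1)=t_1$. Define $p_i\in F_n$ for all $i\in\Z$ by
\begin{equation}\label{rec}
p_i=x_i\quad(1\le i\le n),\qquad p_{j+n}=p_j\,C(p_{j+1},\dots,p_{j+n-1})^{10}\quad(j\in\Z).
\end{equation}
Any $n$ consecutive terms form a basis of $F_n$. So we may define automorphisms $\theta_\pm$ by
\[
\theta_+(x_i)=p_{2n+i},\qquad \theta_-(x_i)=p_{1-i}\qquad(1\le i\le n).
\]

A nontrivial reduced cyclic word that is not a power of $x_n$ can be written as
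\begin{equation}\label{form}
h_1x_n^{e_1}\cdots h_px_n^{e_p},\qquad h_i\in\{x_1,\dots,x_{n-1}\}^{\pm1},
\end{equation}
where indices are read modulo $p$, and $e_i\ne0$ whenever $h_{i+1}=h_i^{-1}$. Call it \emph{admissible} if $h_{i+1}\ne h_i^{-1}$ for at least one $i$. Powers of $x_n$ are not admissible.

A non-admissible word involves at most one generator other than $x_n$, and the occurrences of that generator alternate in sign. If $n\ge3$, we can permute the generators so that such a word does not involve $x_n$, and it then becomes admissible. If $n=2$ and a nontrivial word is non-admissible both before and after exchanging $x_1$ and $x_2$, then both generators occur and both alternate in sign. The word is then conjugate to a power of $[x_1,x_2]$. So in Theorem \ref{T3} we may assume that the cyclic words of $w_1$ and $w_2$ are admissible.

Let $N\ge M+8+\max(\|w_1\|,\|w_2\|)$ be a multiple of $5$. Define $\beta\in\Aut F_n$ by $\beta(x_n)=x_n$ and $\beta(x_k)=x_n^{kN}x_kx_n^{kN}$ for $k<n$. Put
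\begin{equation}\label{uv}
u=\theta_-\beta(w_1),\qquad v=\theta_+\beta(w_2).
\end{equation}

Let $\phi\colon F_n\to F$ be a homomorphism with non-abelian image, and write
\[
g_i=\phi(p_i),\qquad B_j=\langle g_{j+1},\dots,g_{j+n-1}\rangle,\qquad c_j=C(g_{j+1},\dots,g_{j+n-1}).
\]
Thus $g_{j+n}=g_jc_j^{10}$, and $g_j$ and $B_j$ together generate the image of $\phi$. Call $j$ \emph{good} if $n=2$ or $B_j$ is non-abelian. If $j$ is good, then $c_j\ne1$, and every free factor containing $c_j$ contains $B_j$. Moreover, in every basis of $F$,
\begin{equation}\label{dom}
\|g_i\|\le\|c_j\|,\qquad \|g_ig_k\|\le\|c_j\|,\qquad \Phi(g_i)\subseteq\Phi(c_j)
\end{equation}
for all $i\neq k$ strictly between $j$ and $j+n$. For $n\ge3$ these statements are Claim \ref{word}. For $n=2$ they hold because $c_j=g_{j+1}$, which does not commute with $g_j$.

Fix a basis of $F$. Call $j$ \emph{increasing} if $j$ is good and $g_{j+n}\succeq c_j^2$.

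\begin{claim}\label{prop}
Suppose that $j$ is increasing. Then $g_{j+n}$ commutes with no nontrivial $g_i$ with $j<i<j+n$. Furthermore, $j+1$ is increasing, and $\Phi(g_{j+n})\subseteq\Phi(g_{j+n+1})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{prop}]
For $n=2$, the first assertion holds because $g_{j+1}$ and $g_{j+2}$ generate a non-abelian group. For $n\ge3$, it follows from
\[
\|g_i\|<\|\sqrt{c_j}\|\le\|\sqrt{g_{j+n}}\|,
\]
which we have by Claim \ref{word}(a) and \eqref{square}.

If $n\ge3$, then $B_j$ is non-abelian, so one of $g_{j+2},\dots,g_{j+n-1}$ is nontrivial. This element does not commute with $g_{j+n}$, so $B_{j+1}$ is non-abelian. Thus $j+1$ is good for every $n$. By \eqref{dom} and \eqref{square},
\[
\|g_{j+1}\|\le\|c_j\|\le\|g_{j+n}\|\le\|c_{j+1}\|.
\]
Claim \ref{powers}(b) now gives $g_{j+n+1}=g_{j+1}c_{j+1}^{10}\succeq c_{j+1}^2$. Finally, $\Phi(g_{j+n})\subseteq\Phi(c_{j+1})\subseteq\Phi(g_{j+n+1})$.
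\end{proof}

\begin{claim}\label{end}
Suppose that $j\le n+1$ is increasing. Then any two vertices adjacent in $\Phi(g_{j+n})$ are joined by at least $M$ edges in $\Phi(\phi(v))$.
\end{claim}

\begin{proof}[Proof of Claim \ref{end}]
Put $y=g_{3n}$, and $z_k=g_{2n+k}$ for $1\le k<n$. By Claim \ref{prop}, all of $j,j+1,\dots,2n$ are increasing, and $\Phi(g_{j+n})\subseteq\Phi(y)$. So it suffices to prove that $\phi(v)\succeq y^{M+1}$.

Each $z_k$ is nontrivial, because $n+k$ is increasing. Since $2n$ is increasing, no $z_k$ commutes with $y$. Also, by \eqref{dom} and \eqref{square}, $\|z_k\|\le\|y\|$, and $\|z_kz_l\|\le\|y\|$ for $k\ne l$.

We use the notation of Claim \ref{chain} for this $y$. Each $J(z_k)$ has length less than $2\|y\|$. By \eqref{dist}, and because projection onto a line does not increase distances, any two of the $J(z_k)$ are at most $\frac12\|y\|$ apart. Each $P(z_k^{\pm1})$ has length less than $\|y\|$ and meets $J(z_k)$. Hence the union of all the $P(z_k^{\pm1})$ has diameter less than $7\|y\|$.

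Write $w_2$ in the form \eqref{form}. Put $\nu(x_k^{\pm1})=\pm k$ and $\bar h_i=\phi\theta_+(h_i)\in\{z_1,\dots,z_{n-1}\}^{\pm1}$. Then $\phi(v)$ is conjugate to
\[
\bar h_1y^{m_1}\cdots\bar h_py^{m_p},\qquad m_i=e_i+N\bigl(\nu(h_i)+\nu(h_{i+1})\bigr).
\]

If $h_{i+1}=h_i^{-1}$, then $m_i=e_i\ne0$. In this case $P(\bar h_i^{-1})=P(\bar h_{i+1})$ is a segment of length less than $\|y\|$, so it is disjoint from its translate by $y^{m_i}$.

If $h_{i+1}\ne h_i^{-1}$, then $|m_i|\ge M+8$. In this case $P(\bar h_i^{-1})$ and $y^{m_i}P(\bar h_{i+1})$ are more than $(M+1)\|y\|$ apart.

The second case occurs for some $i$, since $w_2$ is admissible. Claim \ref{chain}(b) gives $\phi(v)\succeq y^{M+1}$.
\end{proof}

The construction is symmetric. The reversed sequence $p_i'=p_{2n+1-i}$ satisfies the recurrence in \eqref{rec} with $C$ replaced by $C(t_{n-1},\dots,t_1)^{-1}$, and this word has all the properties of $C$ that we have used. Under the reversal, $j$ corresponds to $n+1-j$, the elements $g_j$ and $g_{j+n}$ change places, and $\theta_-(x_i)=p'_{2n+i}$. So Claim \ref{end} has the following counterpart:
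\begin{equation}\label{back}
\parbox{0.8\textwidth}{if $j\ge0$ is good and $g_j\succeq c_j^2$, then any two vertices adjacent in $\Phi(g_j)$ are joined by at least $M$ edges in $\Phi(\phi(u))$.}
\end{equation}

\subsection*{Step F}
We prove Theorem \ref{T3} for the elements \eqref{uv}. Let $\phi$ be as in that theorem, and suppose that neither $\phi(u)$ nor $\phi(v)$ is $M$-full. We must show that $\phi$ is an isomorphism.

Let $j$ be good, with $0\le j\le n+1$. A free factor containing $c_j$ and $g_j$ contains $B_j$, and hence the whole image of $\phi$. So it equals $F$, and Claim \ref{split} applies to $c=c_j$ and $g=g_j$.

Suppose that (D2) holds, and work in the basis that it provides. If $y=g_jc_j^{10}=g_{j+n}$, then $j$ is increasing, and $\phi(v)$ is $M$-full by Claims \ref{end} and \ref{full}. If $y=g_j$, then $\phi(u)$ is $M$-full by \eqref{back} and Claim \ref{full}. Both are excluded, so (D1) holds. Since a free factor containing $c_j$ contains $B_j$, we obtain
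\begin{equation}\label{splits}
g_j\neq1,\qquad F=A_j*\langle g_j\rangle,\qquad B_j\subseteq A_j
\end{equation}
for some subgroup $A_j$.

\begin{claim}\label{window}
There is $k\in\{0,1,2\}$ such that $k,k+1,\dots,k+n-1$ are all good.
\end{claim}

\begin{proof}[Proof of Claim \ref{window}]
We may assume $n\ge3$. Suppose that none of $0,1,2$ is good. Since $C$ lies in the commutator subgroup, $c_0=c_1=1$, so $g_n=g_0$ and $g_{n+1}=g_1$. For $j=0,1,2$, the group $B_j$ is therefore generated by the $g_i$ with $0\le i\le n-1$ and $i\ne j$. Two of $g_0,\dots,g_{n-1}$ do not commute, and some $j\in\{0,1,2\}$ differs from both of their indices. This $j$ is good, a contradiction.

It remains to show that if $j$ is good and $0\le j\le n+1$, then $j+1$ is good. One of $g_{j+2},\dots,g_{j+n-1}$ is nontrivial, and by \eqref{splits} it lies in $A_j$. On the other hand, $g_{j+n}=g_jc_j^{10}\notin A_j$. The centralizer of a nontrivial element of the free factor $A_j$ lies in $A_j$. So these two elements of $B_{j+1}$ do not commute.
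\end{proof}

Thus \eqref{splits} holds for $k\le j\le k+n-1$. Put $H_k=F$ and $H_{j+1}=H_j\cap A_j$. By induction on $j$, the group $H_j$ contains $g_j,\dots,g_{k+n-1}$, because $g_{j+1},\dots,g_{k+n-1}\in B_j\subseteq A_j$. By (L4), $\langle g_j\rangle*H_{j+1}$ is a free factor of $H_j$. It follows that $\langle g_k\rangle*\dots*\langle g_{k+n-1}\rangle$ is a free factor of $F$ of rank $n$.

So $\phi$ maps the basis $p_k,\dots,p_{k+n-1}$ of $F_n$ bijectively onto a basis of a free factor. By hypothesis this free factor is $F$. This proves Theorem \ref{T3}. \qed

\subsection*{Step G}
To deduce Theorems \ref{T1} and \ref{T2}, we must also rule out homomorphisms with cyclic image. We do this with a congruence modulo $5$.

\begin{claim}\label{last}
Let $M\ge1$ and $1\ne w\in F_n$, where $w$ is not conjugate to a power of $[x_1,x_2]$ if $n=2$. There are $u,v\in\Orb(w)$ with the following property. Let $\phi$ be a homomorphism from $F_n$ to a free group $F$ of any rank. Suppose that each of $\phi(u)$, $\phi(v)$ is nontrivial, is not a proper power, and has cyclically reduced length less than $M$ in some basis of $F$. Then $\phi$ is an isomorphism onto a free factor of $F$.
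\end{claim}

\begin{proof}[Proof of Claim \ref{last}]
We first choose admissible $w_1,w_2\in\Orb(w)$ so that, for the elements \eqref{uv},
\begin{equation}\label{ab}
\text{no homomorphism $\lambda\colon F_n\to\Z$ has $|\lambda(u)|=|\lambda(v)|=1$.}
\end{equation}
If the vector of exponent sums of $w$ is not primitive in $\Z^n$, any choice will do. Suppose that it is primitive. Since $\Aut F_n$ acts transitively on the primitive vectors, we can choose $w_1$ and $w_2$ with exponent sum vectors
\[
(1,1,\dots,1)\qquad\text{and}\qquad(7,2,\dots,2).
\]
Both words are admissible, because their exponent sums in $x_1$ are nonzero.

In $H_1(F_n;\Z/5)$ we have $p_{j+n}=p_j$, by \eqref{rec}. So $\theta_+$ and $\theta_-$ permute the standard basis of this group, while $\beta$ acts trivially on it. Hence $\lambda(v)\equiv2\lambda(u)\pmod5$ for every $\lambda$, and \eqref{ab} follows.

Now let $\phi$ be as in the claim. If its image were abelian, we would have $\phi(x)=t^{\lambda(x)}$ for some $t\in F$ and some $\lambda\colon F_n\to\Z$. As $\phi(u)$ and $\phi(v)$ are nontrivial and are not proper powers, this would contradict \eqref{ab}. So the image is non-abelian.

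Let $F_0$ be a free factor of $F$ of least rank that contains the image; this rank is finite. Suppose that $z\in F_0$ has cyclically reduced length $\ell$ in some basis of $F$, with Cayley tree $T$. A maximal subtree of the graph $F_0\backslash T$ gives a basis of $F_0$ in which $z$ has cyclically reduced length at most $\ell$. Hence neither $\phi(u)$ nor $\phi(v)$ is $M$-full in $F_0$. By Step F, $\phi$ is an isomorphism onto $F_0$.
\end{proof}

Theorem \ref{T1} is the case $w=x_1$, $M=2$ of Claim \ref{last}, together with the fact that the only free factor of $F_n$ of rank $n$ is $F_n$ itself.

We turn to Theorem \ref{T2}. Since roots are unique, $\phi(\alpha(w))\in\Orb(w)$ if and only if $\phi(\alpha(\sqrt w))\in\Orb(\sqrt w)$, for any endomorphism $\phi$ and any automorphism $\alpha$. So, in looking for $\alpha$, we may assume that $w$ is not a proper power. If $n=2$ and $w$ is conjugate to $[x_1,x_2]^{\pm1}$, then $\{w\}$ is already a test set by (L5).

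In all other cases, take $u$ and $v$ from Claim \ref{last} with $M=\|w\|+1$. Every element of $\Orb(w)$ is nontrivial, is not a proper power, and has cyclically reduced length $\|w\|$ in some basis. So $\{u,v\}$ is a test set. The image of a test set under an automorphism is again a test set, so there is one of the form $\{w,\alpha(w)\}$.

Finally, the empty set is not a test set, and a one-element test set exists if and only if $\{w\}$ is one. If $\{w\}$ is a test set, then $w$ is a test element by definition. Conversely, let $w$ be a test element, and let $\phi(w)=\gamma(w)$ with $\gamma\in\Aut F_n$. Then $\gamma^{-1}\phi$ fixes $w$, so $\phi$ is an automorphism. This proves Theorem \ref{T2}. \qed

\end{document}
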